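\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title[Completions of $\A^3$ with prescribed generic fiber]{Completions of $\A^3$ into Mori conic bundles and del Pezzo fibrations with prescribed generic fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a threefold Mori conic bundle has the same generic fiber as a conic bundle containing $\A^3$ if and only if its total space is rational. Likewise, every del Pezzo fibration of degree at least $5$ over $\PP^1$ has the same generic fiber as one containing $\A^3$. A rational del Pezzo fibration of degree $4$ is always birational over $\PP^1$ to a Mori fiber space containing $\A^3$, and this fails in each degree $d\leq3$. We also settle the case left open in the description by Dubouloz and Kishimoto of the relative minimal model programs attached to pencils of del Pezzo surfaces.
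\end{abstract}
\maketitle

\section*{Introduction}

We work over $\C$. By a Mori fiber space we mean a $K_X$-negative contraction $\tau:X\to B$ of relative Picard number one, from a $\mathbb{Q}$-factorial terminal projective threefold to a normal variety of smaller dimension. It is a del Pezzo fibration if $B$ is a curve and a Mori conic bundle if $B$ is a surface. It is a \emph{completion of $\A^3$} if $X$ has a Zariski open subset isomorphic to $\A^3$. Dubouloz and Kishimoto \cite{DK17} asked which Mori fiber spaces have this property.

Their examples come from a smooth del Pezzo surface $S$ of degree $d=1$, $2$ or $3$, embedded as a hypersurface of degree $e=6$, $4$ or $3$ in $\PP=\PP(1,1,2,3)$, $\PP(1,1,1,2)$ or $\PP^3$, and a hyperplane $H\in|\mathcal{O}_\PP(1)|$. They prove that every minimal model program (MMP) over $\PP^1$ run from a good resolution of the pencil $\langle S,eH\rangle$ ends with a completion of $\A^3$. They determine the type of the output, except when $S$ is a cubic and $H\cap S$ is the union of a line and a smooth conic. The method was extended to higher dimensions in \cite{DKP22}, and quadric fibrations were studied in \cite{Nag}. Dubouloz, Kishimoto and Nagaoka \cite{DKN} then proved that every smooth del Pezzo surface, other than the blow-up of $\PP^2$ in one or two points, is a \emph{closed} fiber of some del Pezzo completion of $\A^3$.

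Here we prescribe the \emph{generic} fiber. Two Mori fiber spaces are \emph{square birational} if there is a birational map between them which induces a birational map of the bases and an isomorphism of the generic fibers. For a del Pezzo fibration $X\to\PP^1$ we also consider the larger class of Mori fiber spaces $X'\to B'\to\PP^1$ which are birational to $X$ over $\PP^1$. These are the possible outputs of relative MMPs run from smooth models of the fibration. A completion of $\A^3$ is rational, and the question is whether this is the only constraint.

For conic bundles, we start from the blow-up of a space curve and modify the base so that the curve becomes planar. An affine modification in the sense of \cite{KZ99} then produces $\A^3$. In degrees $5$ and $6$ we use embeddings of $\A^3$ whose two boundary components both dominate $\PP^1$. The del Pezzo completions of \cite{DK17} and \cite[Theorem A]{DKN} have a fiber in the boundary, and such completions do not suffice (Remark \ref{rem:horizontal}). In low degree, we obtain an obstruction by counting irrational divisors with a theorem of Lin and Shinder \cite{LS24}. The results are as follows.

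\begin{thm*}\leavevmode

a) A Mori conic bundle is square birational to a completion of $\A^3$ if and only if its total space is rational. The completion can then be chosen smooth.

b) Every del Pezzo fibration of degree $d\geq5$ over $\PP^1$ is square birational to a Gorenstein completion of $\A^3$.

c) Every del Pezzo fibration of degree $4$ with rational total space is birational over $\PP^1$ to a smooth conic bundle $X'\to W'\to\PP^1$ which is a completion of $\A^3$.

d) Let $S\subset\PP$ be a smooth del Pezzo surface of degree $d\leq3$. Let $H_1,\dots,H_r$, $r\geq3$, be distinct hyperplanes such that the curves $H_i\cap S$ are smooth and not all isomorphic, and let $m_i\geq1$ be integers with sum $e$. Then the generic member of $\langle S,\sum m_iH_i\rangle$ is the generic fiber of a rational del Pezzo fibration of degree $d$. No Mori fiber space birational to it over $\PP^1$ is a completion of $\A^3$.

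e) Let $S$ be a smooth cubic surface such that $H\cap S$ is the union of a line and a smooth conic. Then $\langle S,3H\rangle$ has a good resolution from which one relative MMP ends with a del Pezzo fibration of degree $4$ and another ends with a Mori conic bundle. The second one admits no further birational step.
\end{thm*}

Thus rationality forces a del Pezzo fibration of degree $d$ to be birational over $\PP^1$ to a completion of $\A^3$ exactly when $d\geq4$. We do not know whether the completion in c) can always be chosen to be a del Pezzo fibration. Assertion e) supplies the case missing from the main theorem of \cite{DK17}. There, the output of degree $4$ is announced without proof and the existence of a conic bundle output is left open.

Assertions a) and c) use the Iskovskikh--Shokurov rationality criterion (Theorem \ref{thm:criterion}), whose general case is proved in the recent preprint \cite{CKPZ} of Cavenaghi, Katzarkov, Pomerleano and Zhang. For standard conic bundles over minimal rational surfaces, a) needs only Shokurov's theorem \cite{Sho84}. Assertions b), d) and e) do not use the criterion.

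\section{Rational conic bundles}

Throughout, $K=\C(t)$ is the function field of $\PP^1$, with $t=t_1/t_0$ and $\infty=\{t_0=0\}$.

\subsection{Standard conic bundles}

A Mori conic bundle $\pi:X\to W$ is \emph{standard} if $X$ is smooth. Then $W$ is smooth and all fibers are plane conics. We write $\Delta\subset W$ for the discriminant curve. The following facts are classical, see \cite{Sar82} and \cite[\S3 and \S8]{Pro18}.

\begin{prop}\label{prop:standard}\leavevmode

1) Every Mori conic bundle is square birational to a standard one. The discriminant of a standard conic bundle is the ramification locus of the Brauer class of its generic fiber.

2) Let $\pi:X\to W$ be standard and let $\alpha:W'\to W$ be the blow-up of a point $p$, with exceptional curve $\epsilon$. There is a standard conic bundle over $W'$ isomorphic to $X$ over $W\setminus\{p\}$. Its discriminant is $\alpha^*\Delta$ if $p\notin\Delta$ and $\alpha^*\Delta-\epsilon$ if $p\in\Delta$. If $p$ is a smooth point of $\Delta$, it is obtained by blowing up one component of $\pi^{-1}(p)$ and flopping the other.
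\end{prop}

\begin{thm}\label{thm:criterion}
A Mori conic bundle with rational total space is square birational to a standard conic bundle $\pi:X\to W$ of one of the following types.

I) $W$ is a Hirzebruch surface and $\Delta$ has degree at most $3$ on the fibers of a ruling $W\to\PP^1$.

II) $X$ is the blow-up of $\PP^3$ along a smooth curve of degree $7$ and genus $5$, and $\pi:X\to\PP^2$ is given by the cubics containing this curve.
\end{thm}

This is Iskovskikh's conjecture \cite[Conjecture 1.3 and Remark 1.4]{Pro18}. It is shown in \cite{Pro18} to be equivalent to Shokurov's conjecture, which is proved in \cite{Sho84} over minimal rational surfaces and in \cite[Corollary 4.3]{CKPZ} in general.

We will use the following well-known variant of Proposition \ref{prop:standard} 2).

\begin{lem}\label{lem:link}
Let $\pi:X\to W$ be standard, let $F_i=\pi^{-1}(p_i)$ be finitely many distinct smooth fibers and let $x_i\in F_i$. Let $\hat X$ and $W'$ be the blow-ups of $X$ at the $x_i$ and of $W$ at the $p_i$, and let $\hat F_i\subset\hat X$ be the proper transform of $F_i$. Then $\hat X\setminus\bigcup\hat F_i$ is isomorphic over $W$ to an open subset of a standard conic bundle $X'\to W'$ square birational to $\pi$.
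\end{lem}

\begin{proof}
Over the exceptional curve $\epsilon_i\subset W'$, the standard conic bundle $X\times_WW'$ restricts to $F_i\times\epsilon_i$. Let $Y$ be its blow-up along the curves $\{x_i\}\times\epsilon_i$, and let $D_i\subset Y$ be the proper transform of $F_i\times\epsilon_i$. Contracting each $D_i$ onto $\epsilon_i$ is an elementary transformation and gives a standard conic bundle $X'\to W'$. In local coordinates in which $F_i$ is an axis and $x_i$ is the origin, $Y$ is also the blow-up of $\hat X$ along the $\hat F_i$, with exceptional divisors $D_i$. Hence $\hat X\setminus\bigcup\hat F_i\simeq Y\setminus\bigcup D_i$ is open in $X'$.
\end{proof}

\subsection{Charts on rational conic bundles}

\begin{defn}
A \emph{chart} of a standard conic bundle $\pi:X\to W$ is an open subset $U_0\subset X$ identified with the blow-up of $\A^3=\Spec\C[t,y,z]$ along $\Gamma$, where $\Gamma$ is either empty or a smooth irreducible closed curve on which $t$ is not constant.

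A finite set $\Sigma\subset\C$ is \emph{separating} if $(t,y)$ induces a closed immersion of $\Gamma\setminus t^{-1}(\Sigma)$ into $(\A^1\setminus\Sigma)\times\A^1$. For $c\in\C$, a \emph{$c$-fiber} is a smooth fiber $F$ of $\pi$ meeting $U_0$, such that on $F\cap U_0$ the function $t$ equals $c$ and $y$ is not constant.
\end{defn}

A finite set containing a separating set is again separating. The following threefolds are used both here and in Section \ref{sec:dP}.

\begin{example}\label{ex:quadric}
Let $\delta(t_0,t_1)$ be a square-free form of degree $2b>0$ and let $a\in\mathbb{Z}$. Consider the $\PP^3$-bundle $((\A^2\setminus0)\times(\A^4\setminus0))/\mathbb{G}_m^2$ over $\PP^1$, where the two factors act on $(t_0,t_1,x_0,x_1,x_2,x_3)$ with weights $(0,0,1,1,1,1)$ and $(1,1,0,2a,a,a-b)$. The hypersurface
\[
V(\delta,a)=\{x_0x_1=x_2^2-\delta x_3^2\}
\]
is smooth and its fibers are irreducible quadrics. Its generic fiber has Picard number one, because the two rulings are conjugate over $K(\sqrt\delta)$. So $V(\delta,a)$ has Picard number $2$. It contains $\{t_0x_0\neq0\}=\Spec\C[t,x_2,x_3]$.
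\end{example}

\begin{prop}\label{prop:typeI}
A conic bundle of type I is square birational to a standard conic bundle $\pi_0:X_0\to W_0$ with a chart such that $t$ is induced by a morphism $W_0\to\PP^1$, a separating set exists, and there are infinitely many $c$-fibers for every $c\in\C$.
\end{prop}

\begin{proof}
The generic fiber $S$ of $X\to\PP^1$ is a smooth surface of Picard number $2$ over $K$. It has a conic bundle $S\to\PP^1_K$ with $m\leq3$ degenerate geometric fibers. If this has a section, we take $X_0=(\PP^1)^3$, $\pi_0(t,y,z)=(t,z)$ and $\Gamma=\emptyset$.

Assume that there is no section. Vector bundles on $\PP^1_K$ split, so $S$ is defined by a symmetric $3\times3$ matrix of binary forms $a_{ij}$ of degrees $(d_i+d_j)/2$. The $d_i$ have the same parity and sum to $m$. A zero diagonal entry would give a section, so $d_i\geq0$. By Tsen's theorem, $(d_i)=(0,0,0)$ would also give a section. Up to order, two cases remain.

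\emph{The case $(d_i)=(0,0,2)$.} The constant $2\times2$ block is anisotropic. After completing squares, the generic conic has an equation
\[
u^2-\gamma v^2=r_0(s^2-r_1)w^2
\]
for a suitable coordinate $s$ on $\PP^1_K$. Here $\gamma\in\C[t]$ is square-free and nonconstant, and $r_0,r_1\in K^*$. By Tsen's theorem $r_0$ is a norm from $K(\sqrt\gamma)$, so we may take $r_0=1$. After rescaling $s$ and $w$, we have $r_1=\gamma\delta$ with $\delta\in\C[t]$ square-free. It is nonconstant, since otherwise $(s:\sqrt\delta:1)$ would be a section.

Homogenize $\gamma$ and $\delta$ to square-free forms of even degrees $2a$ and $2b$. Let $X_0$ be the blow-up of $V(\delta,a)$ along the smooth irreducible curve $\{x_3=x_1-\gamma x_0=0\}$. The relative pencil $x_1-\gamma x_0=2sx_3$ defines a morphism $\pi_0$ to a Hirzebruch surface. Its fibers are plane sections of irreducible quadrics. Since $\rho(X_0)=3$, it is a standard conic bundle. In the coordinates $(t,y,z)=(t,x_2,x_3)$ of Example \ref{ex:quadric}, the fibers have equations
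\[
y^2=\gamma+2sz+\delta z^2 .
\]
Over $K(s)$ this reads $(\gamma+sz)^2-\gamma y^2=(s^2-\gamma\delta)z^2$, which is the required conic. We have $\Gamma=\{z=y^2-\gamma=0\}$, so the empty set is separating. For every $c$, the fiber over $(c,s)$ is a $c$-fiber for general $s\in\C$.

\emph{The case $(d_i)=(1,1,1)$.} Now $S$ is the blow-up of the base scheme of a pencil of conics in $\PP^2_K$. Since $S$ is smooth of Picard number $2$, this scheme is $\Spec L$ for a field $L$ of degree $4$ over $K$. Let $\bar\Gamma\to\PP^1$ be the smooth projective curve with function field $L$. By \cite[Theorem 4.4]{CE96}, it embeds in a $\PP^2$-bundle over $\PP^1$ as the base scheme of a relative pencil of conics, each fiber $\bar\Gamma_c$ being a complete intersection of two conics. The blow-up $X_0$ of this bundle along $\bar\Gamma$ has Picard number $3$, and the relative pencil makes it a standard conic bundle over a Hirzebruch surface. Two ordered quadruples of points in general position in $\PP^2$ differ by a unique projectivity. By Galois descent, the two embeddings of $\Spec L$ in $\PP^2_K$ are therefore projectively equivalent over $K$. So $X_0$ is square birational to $X$.

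Trivialize the $\PP^2$-bundle over $\A^1$ and remove a line from $\PP^2$. This gives a chart. A general linear coordinate $y$ on $\A^2$ generates $L$ over $K$, so a separating set exists. Finally, the general conic through $\bar\Gamma_c$ is smooth. Otherwise, by Bertini's theorem, all of them would be singular at one point of $\bar\Gamma_c$, which is impossible for a subscheme of a smooth curve. These smooth conics give $c$-fibers.
\end{proof}

\begin{prop}\label{prop:typeII}
Let $\pi_0:X_0\to W_0=\PP^2$ be of type II and let $p\in\PP^2$. There exist a chart $U_0$ with $p\notin\pi_0(U_0)$ and a separating set $\Sigma$ such that a $c$-fiber exists for every $c\in\Sigma$.
\end{prop}

\begin{proof}
Let $\bar\Gamma\subset\PP^3$ be the blown-up curve. It is not planar. By \cite[Example 3.4.3]{Pro18}, $X_0$ is defined in $\PP^3\times\PP^2$ by equations $\sum a_il_i=\sum a_iq_i=0$, where $a\in\PP^2$ and the $l_i$ and $q_i$ are linear and quadratic forms on $\PP^3$. The $l_i$ are independent because the fibers of $\pi_0$ are curves. Thus the planes $\Pi_a=\{\sum a_il_i=0\}$ are exactly the planes through a point $P$. Each $\Pi_a$ contains the conic $\pi_0^{-1}(a)$, which is smooth for $a\notin\Delta$.

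Call a line a secant if it meets $\bar\Gamma$ in a scheme of length at least $2$. A plane contains only finitely many secants. Hence the secants lying in some $\Pi_a$ with $a\in\Delta$ form a family of dimension at most one, and their union $R$ is a proper closed subset of $\PP^3$ containing no plane. The universal secant over $\mathrm{Sym}^2\bar\Gamma$ is an irreducible threefold dominating $\PP^3$. So the points lying on infinitely many secants form a set of dimension at most one. We can therefore choose a point $Q\in\Pi_p\setminus(R\cup\bar\Gamma\cup\{P\})$ lying on finitely many secants.

Take coordinates $t,y,z$ on $\PP^3\setminus\Pi_p$ such that $t$ is the projection from the line $PQ$ and $(t,y)$ is the projection from $Q$. This gives a chart with $\Gamma=\bar\Gamma\setminus\Pi_p$ and $p\notin\pi_0(U_0)$. Let $\Sigma$ be the set of values of $t$ on the secants through $Q$ not contained in $\Pi_p$. The morphism $(t,y):\Gamma\to\A^2$ is finite, and its fibers over $t\notin\Sigma$ have length at most one. So $\Sigma$ is separating. For $c\in\Sigma$, the plane $\{t=c\}$ is a plane $\Pi_a$ containing a secant through $Q$. Since $Q\notin R$, we have $a\notin\Delta$, and $\pi_0^{-1}(a)$ is a $c$-fiber.
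\end{proof}

\section{Affine modifications and conic bundle completions}

The blow-up of $\A^3$ along a curve $\{g(t,y)=z-h(t,y)=0\}$ contains $\A^3$. The curve $\Gamma$ of a chart has this form only away from a separating set. We replace each plane over this set by the exceptional divisor of a point.

\begin{lem}\label{lem:key}
Let $\pi:X\to W$ be a standard conic bundle with a chart $U_0$ and a separating set $\Sigma$. Suppose given a $c$-fiber $F_c=\pi^{-1}(p_c)$ for each $c\in\Sigma$, and let $W'$ be the blow-up of $W$ at the points $p_c$. Then $\pi$ is square birational to a standard conic bundle $X'\to W'$ containing an open subset $U\simeq\A^3$ whose image in $W$ lies in
\[
\pi(U_0\setminus t^{-1}(\Sigma))\cup\{p_c:c\in\Sigma\}.
\]
\end{lem}

\begin{proof}
Let $\Gamma'\subset\A^2$ be the closure of the image of $\Gamma$ under $(t,y)$. It meets each line $\{t=c\}$ in a finite set. For $c\in\Sigma$ we can thus choose $x_c\in F_c\cap U_0$ whose image $(c,\alpha_c,\beta_c)\in\A^3$ satisfies $(c,\alpha_c)\notin\Gamma'$. In particular this image, which we also denote by $x_c$, is not on $\Gamma$. Choose $\alpha,\beta\in\C[t]$ with $\alpha(c)=\alpha_c$ and $\beta(c)=\beta_c$, and put
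\[
r=\prod_{c\in\Sigma}(t-c),\qquad y_1=\frac{y-\alpha}{r},\qquad z_1=\frac{z-\beta}{r}.
\]
The ideal $(r,y-\alpha,z-\beta)$ defines the reduced set of the points $x_c$. So $U_1=\Spec\C[t,y_1,z_1]$ is the complement, in the blow-up of $\A^3$ at these points, of the proper transforms of the planes $\{t=c\}$, $c\in\Sigma$.

By the choice of the $x_c$, the inverse image of $\Gamma'$ under $(t,y_1)\mapsto(t,\alpha+ry_1)$ is a closed subset of $\A^2$ contained in $\{r\neq0\}$. Likewise, the inverse image $\Gamma_1\subset U_1$ of $\Gamma$ lies in $\{r\neq0\}$ and is isomorphic to $\Gamma\setminus t^{-1}(\Sigma)$. Since $\Sigma$ is separating, it follows that $(t,y_1):\Gamma_1\to\A^2$ is a closed immersion. If $\Gamma$ is empty, put $U=U_1$. Otherwise the ideal of $\Gamma_1$ is $(g,z_1-h)$ for some $g,h\in\C[t,y_1]$, and
\[
U=\Spec\C\Bigl[t,y_1,\frac{z_1-h}{g}\Bigr]\simeq\A^3
\]
is open in the blow-up of $U_1$ along $\Gamma_1$.

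Blow-ups with disjoint centers commute, so $U$ is open in the blow-up $\hat X$ of $X$ at the points $x_c$. Over $U_0$, the curve $\hat F_c$ maps into the proper transform of the plane $\{t=c\}$. Hence it does not meet $U$, and Lemma \ref{lem:link} gives $X'$. The last assertion holds because $U\cap\{t=c\}$ maps to $x_c$.
\end{proof}

The next theorem proves assertion a). Its second part is needed for assertion c).

\begin{thm}\label{thm:conic}
Every Mori conic bundle with rational total space is square birational to a standard conic bundle $X'\to W'$ containing an open subset $U\simeq\A^3$.

More precisely, let $X_0\to W_0$ be as in Proposition \ref{prop:typeI} or \ref{prop:typeII}. Let $N\subset W_0$ be a finite set, consisting of one point in the second case. Then $W'$ can be taken to be a blow-up of $W_0$ at points outside $N$, in such a way that the image of $U$ in $W_0$ is disjoint from $N$.
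\end{thm}

\begin{proof}
By Theorem \ref{thm:criterion}, it suffices to prove the second assertion. In the case of Proposition \ref{prop:typeI}, choose a separating set $\Sigma$ containing $t(N)\cap\A^1$, and for each $c\in\Sigma$ a $c$-fiber lying over a point outside $N$. In the other case, use Proposition \ref{prop:typeII} with $N=\{p\}$. In both cases Lemma \ref{lem:key} gives the result.
\end{proof}

\section{Del Pezzo fibrations of degree $\geq4$}\label{sec:dP}

In this section $S$ is the generic fiber of a del Pezzo fibration of degree $d$ over $\PP^1$. It is a smooth del Pezzo surface of Picard number one over $K$. In particular $d\neq7$.

\subsection{Degree $4$}

\begin{proof}[Proof of assertion c)]
The surface $S$ is an intersection of two quadrics in $\PP^4_K$, so it has a $K$-point because $K$ is a $C_1$ field. This point lies on no geometric line of $S$. Otherwise the one or two lines through it would give a Galois invariant class not proportional to $K_S$. The blow-up of the point is a smooth cubic surface containing a $K$-line. Hence it is a conic bundle over $\PP^1_K$ with five degenerate geometric fibers.

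Our threefold is therefore birational to a rational conic bundle, which we put in the form $X_0\to W_0$ of Proposition \ref{prop:typeI} or \ref{prop:typeII}. The del Pezzo fibration corresponds to a pencil $\Lambda$ of rational curves on $W_0$. Let $N$ be its set of base points.

We claim that $N$ is a single point in type II. Let $n$ be the degree of $\Lambda$ and let $\mu_i$ be the multiplicities of its base points, including infinitely near ones. Resolve $\Lambda$, applying Proposition \ref{prop:standard} 2) at each step. Let $\tilde\Delta$ be the resulting discriminant and $C$ the proper transform of a general member. Adjunction gives $3n-\sum\mu_i=2$. The Brauer class ramifies in at most five geometric points of $\PP^1_K$, so $\tilde\Delta\cdot C\leq5$. The discriminant of $X_0$ is a quintic \cite[Example 3.4.3]{Pro18}, so
\[
5\geq\tilde\Delta\cdot C\geq5n-\sum\mu_i=2n+2 .
\]
Thus $n=1$, which proves the claim.

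Theorem \ref{thm:conic} now gives a standard conic bundle in which $\A^3$ avoids the fibers over $N$. We resolve $\Lambda$ using Proposition \ref{prop:standard} 2). This leaves $\A^3$ untouched and makes the map to $\PP^1$ a morphism.
\end{proof}

\subsection{Degree $\geq5$}

If $d=9$, then $S\simeq\PP^2_K$ because $\mathrm{Br}(K)=0$, and we take $\PP^2\times\PP^1$. If $d=8$, then $S$ is a quadric with a $K$-point and nonsquare discriminant, and we take $V(\delta,a)$; compare \cite{Nag}. Assume from now on that $d\in\{5,6\}$.

If $d=5$, the group $\mathrm{Aut}(S_{\bar K})$ is the symmetric group on the five conic classes. So $S$ is determined by the \'etale $K$-algebra $L$ of degree $n=5$ describing the Galois action on these classes. If $d=6$, this group is an extension of $\mathfrak{S}_3\times\mathfrak{S}_2$ by a torus, and tori over $K$ have trivial $H^1$ \cite[III.2]{Ser}. So $S$ is determined by the algebra $L$ of degree $n=3$ attached to its three conic classes, together with the quadratic algebra attached to its two classes of twisted cubics. As $\rho(S)=1$, all these algebras are fields. We write the quadratic one as $K(\sqrt\delta)$, with $\delta$ square-free of degree $2b$. We choose $t$ so that the fields are unramified over $\infty$.

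\begin{lem}\label{lem:VZ}
Let $V=\PP^2\times\PP^1$ if $d=5$ and $V=V(\delta,b)$ if $d=6$. Put $T=\{x_0=0\}$ and
\[
Z=\begin{cases}\{t_1x_0x_1+t_0(x_0^2+x_1x_2)=0\}&\text{if }d=5,\\ \{t_1x_0+t_0x_3=0\}&\text{if }d=6.\end{cases}
\]
Then $V\setminus(Z\cup T)\simeq\A^3$. The fibers of $Z\to\PP^1$ over $\A^1$ are smooth conics, and $Z_\infty$ is the reduced union of two lines $\ell_1$ and $\ell_2$.
\end{lem}

\begin{proof}
On $V\setminus(Z\cup T)$, the torus action can be used in a unique way to make both $x_0$ and the equation of $Z$ equal to $1$. For $d=5$ we get the hypersurface $t_0+x_1(t_1+t_0x_2)=1$ in $\A^4$, on which $x_1$, $x_2$ and $t_1+t_0x_2$ are global coordinates. For $d=6$ we get the equations $t_1=1-t_0x_3$ and $x_1=x_2^2-\delta x_3^2$, so $t_0,x_2,x_3$ are global coordinates.

The fiber of $Z$ over $t\in\A^1$ is $x_1(tx_0+x_2)+x_0^2=0$, respectively $x_0(x_1+t^2\delta x_0)=x_2^2$. The fiber over $\infty$ is $x_0x_1=0$, respectively $x_2^2=\delta(0,1)x_3^2$ with $\delta(0,1)\neq0$.
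\end{proof}

Other embeddings of $\A^3$ in $\PP^2\times\PP^1$ with two horizontal boundary components appear in \cite{vDdB}. We now perform a Sarkisov link which changes nothing outside $Z$. On generic fibers this link is classical \cite{Isk96}. Links between quadric and sextic fibrations over a curve are used in \cite{Fuk} and \cite{DKN}.

\begin{proof}[Proof of assertion b)]
Choose $n$ distinct smooth points of $Z_\infty$, with $(n+1)/2$ of them on $\ell_1$ and $(n-1)/2$ on $\ell_2$. By Hensel's lemma, the $\C((1/t))$-points of $Z$ specializing to any one of them form a nonempty open set. The field $L$ has $n$ places over $\infty$, each with completion $\C((1/t))$. By weak approximation on $Z_L\simeq\PP^1_L$, there is an $L$-point of $Z$ specializing at these places to the $n$ chosen points. Let $\Gamma\subset Z$ be the closure of its image. It has degree at most $n$ over $\PP^1$. Hence $\Gamma_\infty$ is the reduced set of the chosen points, and the function field of $\Gamma$ is $L$.

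Let $Y$ be the blow-up of $V$ along $\Gamma$, with exceptional divisor $E$. Since $\Gamma$ lies in the smooth locus of $Z$, it has local analytic equations $u=f(v,w)=0$ with $f$ reduced. So $Y$ has at most isolated singularities $uu'=f(v,w)$, which are terminal and Gorenstein. It is locally factorial because $E$ is a prime Cartier divisor and $V$ is smooth. We have $\rho(Y/\PP^1)=2$, and the proper transform $\tilde Z$ of $Z$ is isomorphic to $Z$.

Let $M$ be the pull-back of the relative hyperplane class of $V$. Over $\PP^1$ we have $\tilde Z\equiv2M-E$ if $d=5$ and $\tilde Z\equiv M-E$ if $d=6$. In both cases
\[
-K_Y\equiv M+\tilde Z .
\]
Thus $-K_Y$ is positive on every curve which lies in a fiber and not in $\tilde Z$. For the remaining curves in fibers, the degrees are
\[
\begin{array}{c|ccc}
 & M & \tilde Z & -K_Y\\\hline
\tilde Z_t,\ t\neq\infty & 2 & -1 & 1\\
\ell_1 & 1 & -1 & 0\\
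\ell_2 & 1 & 0 & 1
\end{array}
\]
So $-K_Y$ is nef and big over $\PP^1$, and $\ell_1$ is the only curve in a fiber on which it is trivial. Let $Y\dashrightarrow Y^+$ be the flop of $\ell_1$ \cite[6.14, 6.15]{KM98}, and let $Z^+$ be the transform of $\tilde Z$.

One ray of $\overline{NE}(Y^+/\PP^1)$ is spanned by the flopped curve, on which $Z^+$ is positive. The other ray $R$ is $K_{Y^+}$-negative. It satisfies $Z^+\cdot R<0$, because $Z^+$ is negative on its own general fiber. Its contraction $Y^+\to X$ is therefore birational, with exceptional locus in $Z^+$. On a $\mathbb{Q}$-factorial terminal Gorenstein threefold such a contraction is divisorial, and if the divisor is mapped onto a curve, the target is smooth along this curve \cite{Cut88}. Hence $Z^+$ is contracted onto a section, and $X\to\PP^1$ is a Gorenstein del Pezzo fibration. The map $V\dashrightarrow X$ is an open immersion on $V\setminus Z$, so $X$ contains $\A^3$.

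The generic fiber of $X$ is obtained from $V_K$ by blowing up $\Spec L$ and contracting the conic $Z_K$. It has degree $d$. The $n$ exceptional curves become conics representing its $n$ conic classes. For $d=6$, the two rulings of $V_{\bar K}$ become its two classes of twisted cubics. So this surface has the same algebras as $S$, and is isomorphic to $S$.
\end{proof}

\section{Pencils of del Pezzo surfaces of degree $\leq3$}

\subsection{Counting irrational divisors}

Given a birational map between normal projective threefolds $X$ and $X'$, we regard their prime divisors as valuations of one field. Let $\nu(X,X')$ be the number of irrational prime divisors of $X$ which are not divisors of $X'$, minus the number of irrational prime divisors of $X'$ which are not divisors of $X$. This is additive under composition.

Lin and Shinder \cite[Proposition 2.6]{LS24} proved, by means of the intermediate Jacobian, that a birational self-map of $\PP^3$ and its inverse contract the same number of divisors of each birational type. So for rational $X$, the integer $\nu(X)=\nu(X,\PP^3)$ does not depend on the chosen birational map.

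\begin{lem}\label{lem:nu}
If a normal $\mathbb{Q}$-factorial projective threefold $X$ contains $\A^3$, then $\nu(X)$ is the number of irrational components of $X\setminus\A^3$. In particular $\nu(X)\leq\rho(X)$.
\end{lem}

\begin{proof}
Compute $\nu(X)$ with the birational map given by $X\supset\A^3\subset\PP^3$. The components of $X\setminus\A^3$ are divisors which form a basis of $\mathrm{Cl}(X)$, so there are $\rho(X)$ of them.
\end{proof}

\begin{proof}[Proof of assertion d)]
Let $s$ and $g$ be equations of $S$ and $\sum m_iH_i$. Put $C_i=H_i\cap S$ and $S_\lambda=\{s=\lambda g\}$. As $S_0$ is smooth, the generic member $S_\eta$ is a smooth del Pezzo surface of degree $d$ over $\C(\lambda)$. The complement in $S_\eta$ of the curves $C_{i,\eta}=C_i\times\Spec\C(\lambda)$ is the generic fiber of $s/g:\PP\setminus\bigcup H_i\to\A^1$. It has trivial class group because $\PP\setminus H_1\simeq\A^3$. Each $C_{i,\eta}$ is an irreducible anticanonical curve, so $\rho(S_\eta)=1$. Resolving the singularities of the graph of the pencil and running an MMP over $\PP^1$ thus gives a rational del Pezzo fibration with generic fiber $S_\eta$.

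We next show that $S_\lambda$ is rational for every $\lambda\in\C$. The singular points of $\PP$ lie in $H_1\setminus S$, hence not in $S_\lambda$. The ample Cartier divisor $H_i\cap S_\lambda=C_i$ is smooth, so $S_\lambda$ is smooth along each $C_i$ and has isolated singularities. It is therefore a normal Gorenstein surface with ample anticanonical class. By \cite{HW81}, such a surface is rational or a cone over an elliptic curve. On a cone, every smooth anticanonical curve avoiding the vertex is a section of the ruling. The $C_i$ would then all be isomorphic, contrary to the hypothesis.

Now let $X\to B\to\PP^1$ be a Mori fiber space birational over $\PP^1$ to this fibration. A del Pezzo surface of degree at most $3$ and Picard number one over a perfect field is birationally rigid: every two-dimensional Mori fiber space birational to it is isomorphic to it \cite{Isk96}. So $X\to\PP^1$ is a del Pezzo fibration with generic fiber $S_\eta$, and $\rho(X)=2$.

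Compare $X$ with $\PP$ through this identification. The prime divisors of $\PP$ contained in members of the pencil are the $S_\lambda$ and the $H_i$, which are all rational. The other prime divisors of $\PP$ give curves on $S_\eta$, hence are divisors of $X$. On the other hand, the curves $C_{i,\eta}$ give $r$ divisors of $X$ which are not divisors of $\PP$. They are birational to $C_i\times\PP^1$, hence irrational. Since $\nu(\PP)=0$ by Lemma \ref{lem:nu}, we get
\[
\nu(X)=\nu(X,\PP)\geq r>2=\rho(X).
\]
By the same lemma, $X$ does not contain $\A^3$.
\end{proof}

The hypotheses of d) hold in each degree for general $S$ and general $H_1,H_2,H_3$.

\begin{rem}\label{rem:horizontal}
Take $d=6$ in Section \ref{sec:dP}, and assume that $L$ and $K(\sqrt\delta)$ both have positive genus. The completion $X$ constructed there has rational fibers. Its two boundary components, which come from $E$ and $T$, are irrational, so $\nu(X)=2$. If $X'$ is square birational to $X$ and has $k$ irrational fibers, then $\nu(X')=2+k$. A boundary consisting of one horizontal divisor and one fiber has at most $1+k$ irrational components. So no completion of $\A^3$ with this generic fiber has a fiber in its boundary.
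\end{rem}

\subsection{Cubic pencils based at a line and a conic}

Following \cite{DK17}, a resolution $\tilde\PP\to\PP^3$ of the pencil $\langle S,3H\rangle$ by a smooth projective threefold is \emph{good} if it is a sequence of blow-ups with centers over $H\cap S$, and maps each fiber other than the one corresponding to $3H$ isomorphically onto a member of the pencil. By \cite{DK17}, every relative MMP from $\tilde\PP$ preserves $\PP^3\setminus H\simeq\A^3$. In the situation of e), it ends with a del Pezzo fibration of degree $4$ or with a Mori conic bundle.

\begin{proof}[Proof of assertion e)]
Choose coordinates such that $H=\{x=0\}$ and $S=\{xA+yB=0\}$, where $A$ and $B$ are quadratic forms in $x,y,z,w$ and $B(0,y,z,w)$ is nondegenerate. As $S$ is smooth along $\{x=y=0\}$, the binary forms $A_0=A(0,0,z,w)$ and $B_0=B(0,0,z,w)$ have no common zero. Let $G$ be the graph of the pencil. Its part over $\A^1$ is the smooth threefold $G^\circ=\{xA+yB=\lambda x^3\}\subset\PP^3\times\A^1$. Glue the threefold
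\[
\{xA(\mu x,\mu y,z,w)+yB(\mu x,\mu y,z,w)=\mu x^3\}\subset\PP^3\times\Spec\C[\mu]
\]
to $G^\circ$ by $(x:y:z:w;\mu)\mapsto(\mu x:\mu y:z:w;1/\mu)$. This gives a cubic surface fibration $X_1\to\PP^1$ on which $-K_{X_1}$ is relatively ample.

The fiber $\{xA_0+yB_0=0\}$ over $\mu=0$ is integral, and singular only along $z=w=0$. There the derivative of the equation with respect to $\mu$ is $-x^3$. So the only singular point of $X_1$ is $o=(0:1:0:0;0)$. The local equation at $o$ has quadratic part $B(0,\mu,z,w)$ of rank $3$, so $o$ is terminal.

The complement of $\A^3$ in $X_1$ has three components: the fiber over $\mu=0$, the divisor $E_1=\{x=y=0\}$, and the residual component $E_2$ of $\{x=0\}$. The divisor $E_1$ is Cartier because it avoids $o$, and hence so is $E_2$. Thus $X_1$ is locally factorial with $\rho(X_1)=3$, and $(x:y)$ defines a Mori conic bundle $\pi_1:X_1\to\PP^1\times\PP^1$. The lines in which $E_1$ meets the fibers have degree $-1$ with respect to both $E_1$ and $K_{X_1}$. They span the second ray of $\overline{NE}(X_1/\PP^1)$. Contracting it gives a del Pezzo fibration $X_1'$ of degree $4$.

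Let $f\subset\PP^1\times\PP^1$ be the fiber $\{\mu=0\}$, and let $\ell$ be the line of $E_1$ over $\mu=0$. It maps onto $f$ by $(-B_0:A_0)$. The fiber of $\pi_1$ over a general point $p\in f$ avoids $o$ and consists of two distinct lines, each meeting $\ell$ transversally in one point. We blow up one of them and flop the other. This operation is local over $p$, so by Proposition \ref{prop:standard} 2) it gives a Mori conic bundle $\pi_2:X_2\to W_2$ over the blow-up of $p$.

The transform $\ell'$ of $\ell$ satisfies $K_{X_2}\cdot\ell'=-1+1=0$ and maps onto the proper transform of $f$. The flopped curve $\ell''$ is also $K_{X_2}$-trivial, so it maps onto the exceptional curve of $W_2$. The kernel of $(\pi_2)_*$ is spanned by the class $F$ of a conic. Hence every class in $\overline{NE}(X_2/\PP^1)$ can be written $a\ell'+b\ell''+cF$ with $a,b\geq0$, and its $K_{X_2}$-degree is $-2c$. It follows that $F$ spans the only $K_{X_2}$-negative extremal ray. A relative MMP which reaches $X_2$ must therefore end with $\pi_2$.

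It remains to reach $X_1$ and $X_2$ from one good resolution. The open subset $O=G^\circ\cup(H\setminus S)$ of $G$ is smooth, and its complement lies over $H\cap S$. Near $H\setminus S$ we have $y\neq0$ and $\mu=x^3/(xA+yB)$. So the map to $X_1$, given by $(x:y:\mu z:\mu w;\mu)$, is regular there and sends $H\setminus S$ to $o$. Since $X_1\dashrightarrow X_2$ is an isomorphism on $G^\circ$ and near $o$, both maps $G\dashrightarrow X_i$ are regular on $O$. By Hironaka's theorem, blow-ups with centers over $G\setminus O$ produce a smooth $\tilde\PP$ dominating $X_1$ and $X_2$. This is a good resolution.

As $X_i$ is $\mathbb{Q}$-factorial and terminal, the negativity lemma \cite[3.39]{KM98} shows that an MMP of $\tilde\PP$ over $X_i$ ends with $X_i$. Its steps are also steps of an MMP over $\PP^1$. Hence both $X_1'$ and $X_2$ are outputs of relative MMPs run from $\tilde\PP$.
\end{proof}

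\end{document}
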